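# Linearly implicit full discretization of surface evolution: linear elements and vanishing regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse evolving surface finite elements of degree $k$, combined with the $p$-step linearly implicit BDF method, for mean curvature flow of closed surfaces with an elliptic regularization of strength $\alpha\ge0$. For fixed $\alpha>0$ we prove optimal-order error bounds in $L^q$ and $W^{1,q}$ for all $k\ge1$ and $p\le6$, with no relation between the step size $\tau$ and the mesh width $h$. For $p=1$ we prove error bounds that are uniform in $\alpha\in[0,1]$. At $\alpha=0$ they give the convergence of Dziuk's algorithm: without step size restriction for $k\ge2$, and for linear elements if $\tau\ge h^{2-\eta}$ with any fixed $\eta>0$. An example on a periodic cylinder shows that the exponent 2 is the threshold for $H^1$ convergence of the flow map.

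## 1 Introduction

This paper concerns the evolving surface finite element method (ESFEM), combined with linearly implicit backward difference formulae (BDF), for closed surfaces $\Gamma(t)\subset\mathbb R^3$ whose velocity $v$ satisfies
$$v-\alpha\Delta_{\Gamma(t)}v=-\beta H\nu+g\,\nu .\tag{1.1}$$
Here $H$ is the mean curvature, $\nu$ is the outer normal, $g(x,t)$ is a given smooth function, and $\alpha,\beta\ge0$. We treat two situations.

(i) *Fixed regularization, $\alpha>0$.* The spatial semi-discretization was analysed in [12]. Kovács and Lubich [13, Theorem 3.1] proved an $H^1$ error bound $O(h^k+\tau^p)$ for the full discretization, assuming $k\ge2$, $p\le6$ and $\tau^p\le c_0h$. They observed, but did not prove, one more order in $h$ in the $L^2$ norm. We remove the restrictions on $k$ and $\tau$ and prove this additional order.

(ii) *Vanishing regularization.* For $\alpha=0$, $g=0$ and $p=1$ the method is Dziuk's algorithm for mean curvature flow [7]. The experiments in [13] behave well as $\alpha\to0$, but the analysis there does not reach this limit. We prove error bounds for $p=1$ that are uniform in $\alpha\in[0,1]$.

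On closed surfaces, convergence of Dziuk's method was shown by Li [14] for the semi-discretization with $k\ge6$. Bai and Li [3] proved it for the full discretization with $k\ge3$ and $\tau$ bounded by a power of $h$. To our knowledge the cases $k=2$ and $k=1$, the latter being the method as originally proposed, have been open. Linear elements are covered for curves by Dziuk [8] and Ye and Cui [20], and by Bai [2] for a stabilized scheme with $\tau\simeq h^2$. Li and Tang [16] obtained optimal $L^2$ bounds, including $k=1$, for the semi-discretization of the different system of [11], in which $H$ and $\nu$ are additional unknowns.

The difficulty is to keep the position error small in $W^{1,\infty}$. For low degrees or large steps this does not follow from an $H^1$ bound by an inverse inequality. In case (i) we work in $W^{1,q}$ with $q>2$ and use the error splitting of Li and Sun [15].

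In case (ii) we first estimate the gradient of the distance to the exact surface by testing with the velocity error. This is a discrete relative entropy estimate in the spirit of [9]; see [5] for graphs, and [3] for the use of the distance as error measure. The bound for the velocity error then lets us treat each time step as an elliptic problem in $W^{1,q}$. In its tangential part the step size acts as a regularization, and this controls the mesh. Interpolated tangential test functions, together with a lower bound for $\tau$, also appear in [2] and in the analysis of the Barrett–Garcke–Nürnberg scheme for $k\ge6$ in [17].

The paper is organized as follows. Section 2 describes the method, and Section 3 states the results. Section 4 contains interpolation and elliptic estimates. Section 5 treats fixed $\alpha$. Sections 6 to 8 give the stability analysis, the consistency errors and the convergence proof for variable $\alpha$. Section 9 contains the example.

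Throughout, $C$ and $c$ are positive constants independent of $h$, $\tau$ and the time index.

## 2 Problem formulation and ESFEM / BDF full discretization

### 2.1 Basic notions and notation

Let $\Gamma^0$ be a smooth closed connected surface, and let $\Gamma(t)=X(\Gamma^0,t)$ for $0\le t\le T$. We assume that $X$ is smooth, that each $X(t)=X(\cdot,t)$ is an embedding, and that $X(0)=\mathrm{id}$. All functions are pulled back to $\Gamma^0$, so that $v=\partial_tX$.

We write $D$ for the tangential gradient on $\Gamma^0$. For vector fields, the gradients of the components form the columns. The norms of $L^s(\Gamma^0)$ and $W^{l,s}(\Gamma^0)$ are $\|\cdot\|_s$ and $\|\cdot\|_{l,s}$, and $s'$ is the dual exponent. Integrals without subscript are over $\Gamma^0$.

A Lipschitz map $Y:\Gamma^0\to\mathbb R^3$ is called *close to* $X(t)$ if $\|Y-X(t)\|_{1,\infty}\le\vartheta_0$, for a fixed small $\vartheta_0$. The surface parametrized by $Y$ has a normal $\nu_Y$, an integral $\int_Yw=\int wJ_Y$, and a tangential gradient $\nabla_Yw=\Lambda_YDw$. The quantities $\nu_Y,J_Y,\Lambda_Y$ are smooth functions of $x\in\Gamma^0$ and $DY(x)$, and $|\nabla_Yw|\simeq|Dw|$. We put
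$$a^Y_\sigma(w,\psi)=\int_Y w\cdot\psi+\sigma\,\nabla_Yw:\nabla_Y\psi .$$
The weak form of (1.1) is
$$a^X_\alpha(v,\psi)+\beta\int_X\nabla_XX:\nabla_X\psi=\int_Xg(X,t)\,\nu_X\cdot\psi .$$

### 2.2 Evolving surface finite elements and lifts

We use the elements of degree $k\ge1$ of [6, 13] on shape-regular, quasi-uniform triangulations of the initial surface. Let $V_h$ be the lift of the finite element space to $\Gamma^0$, and let $I_h$ be nodal interpolation. Each lifted element $K$ is the image of a flat triangle of diameter $\simeq h$ under a uniformly bi-Lipschitz map with uniformly bounded derivatives. In these element coordinates the functions in $V_h$ are polynomials of degree $k$. The usual local interpolation and inverse estimates therefore hold.

The function $Y\in V_h^3$ with nodal vector $\mathbf x$ parametrizes the discrete surface $\Gamma_h[\mathbf x]$ of [13], and $a_\alpha^Y$ has the matrix $\mathbf M(\mathbf x)+\alpha\mathbf A(\mathbf x)$. Pulling back to $\Gamma^0$ thus changes nothing in the method.

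### 2.3 Linearly implicit BDF time discretization

Let $t_n=n\tau$, and define coefficients by
$$\sum_{j=0}^p\delta_j\zeta^j=\sum_{l=1}^p\frac{(1-\zeta)^l}{l},\qquad \sum_{j=0}^{p-1}\gamma_j\zeta^j=\frac{1-(1-\zeta)^p}{\zeta}.$$
A tilde denotes extrapolation, $\widetilde w^n=\sum_{j=0}^{p-1}\gamma_jw^{n-1-j}$. For $n\ge p$ and with $Y=\widetilde X_h^n$, the method of [13] determines $X_h^n,v_h^n\in V_h^3$ by
$$\begin{aligned}a^Y_\alpha(v_h^n,\psi)+\beta\int_Y\nabla_YX_h^n:\nabla_Y\psi&=\int_Yg(Y,t_n)\,\nu_Y\cdot\psi\qquad(\psi\in V_h^3),\\ v_h^n&=\frac1\tau\sum_{j=0}^p\delta_jX_h^{n-j}.\end{aligned}\tag{2.1}$$
This linear system is positive definite whenever $Y$ is non-degenerate.

## 3 Statement of the main results

**Theorem 3.1.** *Let $\alpha>0$, $\beta\ge0$, $k\ge1$, $1\le p\le6$ and $2<q<\infty$. Suppose that for $i=0,\dots,p-1$ there are functions $X^i_\tau$ with*
$$\|X_\tau^i-X(t_i)\|_{k+2,q}\le C_0\tau^p,\qquad \|X_h^i-X_\tau^i\|_q+h\|X_h^i-X_\tau^i\|_{1,q}\le C_0h^{k+1}.$$
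*Then there are $h_0,\tau_0>0$ such that for all $h\le h_0$ and $\tau\le\tau_0$ the method (2.1) is well defined, and for $p\tau\le t_n\le T$,*
$$\|X_h^n-X(t_n)\|_{l,q}+\|v_h^n-v(t_n)\|_{l,q}\le C(h^{k+1-l}+\tau^p),\qquad l=0,1.$$

The bounds in $L^2$ and $H^1$ follow. The starting values $X_h^i=I_hX(t_i)$ satisfy the hypothesis. By the proof for $p=1$, so do values computed from $I_hX(0)$ by Euler substeps of size at most $\tau^p$. Accuracy of the starting values in $H^1$ alone, as assumed in [13], would not suffice here, since an $H^1$ perturbation of size $\tau^p\gg h$ can collapse an element.

For the second result we rescale time so that $\beta=1$. Let $d(\cdot,t)$ be the signed distance to $\Gamma(t)$.

**Theorem 3.2.** *Let $\beta=1$, $p=1$, $k\ge1$ and $X_h^0=I_hX(0)$. Let $X$ solve (1.1) with regularization parameter $\alpha_*\in[0,1]$, and let (2.1) be run with parameter $\alpha\in[0,1]$. Put*
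$$\sigma=\alpha+\tau,\qquad \varepsilon=(\sigma+h^2)^{1/2},\qquad \mathcal E=h^k+\tau+|\alpha-\alpha_*| .$$
*For every $\eta\in(0,1)$ there are $C,\mathcal E_0>0$ with the following property. If $\mathcal E\le\mathcal E_0$ and*
$$\mathcal E^{1-\eta}\le\varepsilon,\tag{3.1}$$
*then the method is well defined, and for $t_n\le T$,*
$$\|X_h^n-X(t_n)\|_2+\|d(X_h^n,t_n)\|_{1,2}+\|\nu_{X_h^n}-\nu_{X(t_n)}\|_2+\Big(\tau\sum_{j=1}^n\|v_h^j-v(t_j)\|_2^2\Big)^{1/2}\le C\mathcal E,\tag{3.2}$$
$$\|X_h^n-X(t_n)\|_{1,2}\le C\mathcal E/\varepsilon,\qquad \|X_h^n-X(t_n)\|_{1,\infty}\le C\mathcal E^{\eta/2}.\tag{3.3}$$
*The constants depend on $k,\eta,T,g$, on the regularity of the triangulations, and on bounds for finitely many derivatives of $X$, of its inverse, and of $d$ in a tubular neighbourhood of given width. They do not otherwise depend on $\alpha$ or $\alpha_*$.*

**Corollary 3.3.** *Let $\alpha_*=\alpha$ or $\alpha_*=0$, and let $\mathcal E$ be sufficiently small. Then (3.2) holds*

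* *for $k\ge2$, without any relation between $\alpha$, $\tau$ and $h$;*
* *for $k=1$, if $\alpha+\tau\ge h^{2-\eta}$ with a fixed $\eta\in(0,1)$.*

*In particular, Dziuk's algorithm converges in these cases with order $O(h^k+\tau)$, as long as the mean curvature flow stays smooth and embedded.*

*Proof.* We have $\mathcal E\le h^k+\sigma$. For $k\ge2$ this gives $\mathcal E^{1/2}\le\varepsilon$. For $k=1$ it gives $\mathcal E^{1-\eta/2}\le C\varepsilon$, so (3.1) holds with $\eta/4$ in place of $\eta$. ∎

The order in (3.2) is the optimal one for the normal vector and for the $H^1$ norm of the distance. We do not claim that it is optimal for the position in $L^2$.

Two questions remain open. First, we have no bounds uniform in $\alpha$ for $p\ge2$. Second, for $k=1$ we do not cover $\alpha+\tau=O(h^2)$. Section 9 shows that $H^1$ convergence of the flow map can fail in that range, but we do not know whether the surfaces still converge as sets.

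## 4 Preparation: interpolation and elliptic estimates

We fix $2<q<\infty$ and take $h$ sufficiently small. We denote by $|w|_K$ the piecewise constant function that equals $\|w\|_{L^\infty(K)}$ on $K$. For $\chi\in V_h$, the $L^s$ norms of $|\chi|_K$ and $|D\chi|_K$ are equivalent to those of $\chi$ and $D\chi$.

### 4.1 Interpolation

**Lemma 4.1.** (i) *For Lipschitz $w$ and $\chi\in V_h$, the function $\varrho=(1-I_h)(w\chi)$ satisfies*
$$|\varrho|+h|D\varrho|\le Ch\,|Dw|_K|\chi|_K .$$
(ii) *Let $Y=I_hX(t)+e\in V_h^3$ be close to $X(t)$, and let $\varphi$ be smooth near $\Gamma(t)$. Then $\varrho=(1-I_h)\varphi(Y)$ satisfies*
$$|\varrho|+h|D\varrho|\le Chr,\qquad r:=h^k+h|De|_K .$$

*Proof.* (i) Subtracting a constant from $w$ on $K$ does not change $\varrho$, so we may assume $|w|\le Ch|Dw|_K$. Now use the boundedness of $I_h$ in $L^\infty(K)$ and the inverse estimate.

(ii) In element coordinates, the derivatives of $Y$ of order $1\le j\le k$ are bounded by $C(1+h^{1-j}|De|_K)$, and higher ones vanish. Each term of a derivative of order $k+1$ of $\varphi(Y)$ therefore contains at least two such factors. Since $|De|_K\le C$, the term is bounded by $C(1+h^{1-k}|De|_K)$. The interpolation error estimate gives the claim. ∎

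### 4.2 A uniform estimate in $W^{1,q}$

We use the classical $L^s$ resolvent estimates on a smooth closed surface; see [1]. For $1<s<\infty$ and $0<\sigma\le\bar\sigma$, the solution of $\varphi-\sigma\Delta\varphi=f+\sigma^{1/2}\operatorname{div}F$ satisfies
$$\|\varphi\|_s+\sigma^{1/2}\|D\varphi\|_s\le C(\|f\|_s+\|F\|_s),\qquad \sigma\|\varphi\|_{2,s}\le C\|f\|_s\ \text{ if }F=0.\tag{4.1}$$
With $\varepsilon=(\sigma+h^2)^{1/2}$ we put
$$[w]_s=\|w\|_s+\varepsilon\|Dw\|_s .$$
The next lemma is a parameter-dependent form of the $W^{1,q}$ stability of the Ritz projection [19, 6]. Its proof combines local energy estimates and duality, as in [18].

**Lemma 4.2.** *Uniformly for $0<\sigma\le\bar\sigma$, for $Y$ close to $X(t)$ and for $w\in V_h$,*
$$[w]_q\le C\,S(w),\qquad S(w):=\sup_{0\ne\chi\in V_h}\frac{a^Y_\sigma(w,\chi)}{[\chi]_{q'}} .$$

*Proof.* Replacing $Y$ by $X(t)$ changes $S(w)$ by at most $C\vartheta_0[w]_q$, so we may take $Y=X(t)$. By the Hahn–Banach theorem,
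$$a_\sigma^Y(w,\chi)=\int f\chi+\varepsilon F\cdot D\chi\quad(\chi\in V_h),\qquad \|f\|_q+\|F\|_q\le CS(w).$$

Let $L\ge1$, $\rho=Lh\le1$, and $\omega(x)=e^{-|x-y|/\rho}$ for $y\in\Gamma^0$. This weight varies by a bounded factor on each element. By Lemma 4.1(i), $\chi=I_h(\omega w)$ satisfies
$$|\chi-\omega w|+h|D\chi-\omega Dw|\le C(h/\rho)\,\omega|w|_K .$$
Put $W=|w|+\varepsilon|Dw|$ and $b=|f|+|F|+(\varepsilon/\rho)|w|_K$. Testing with $\chi$, and using the inverse estimate and Young's inequality, gives $\int\omega W^2\le C\int\omega b^2$. The inverse estimate and Hölder's inequality with $\int\omega\le C\rho^2$ then yield
$$\int\omega^{q/2}W^q\le Ch^{2-q}\Big(\int\omega W^2\Big)^{q/2}\le CL^{q-2}\int\omega\, b^q .$$
Integrating over $y$, we obtain, with $C$ independent of $L$,
$$[w]_q\le CL^{1-2/q}S(w)+CL^{-2/q}\,\frac\varepsilon h\,\|w\|_q .\tag{4.2}$$
If $\sigma\le h^2$, the last term is absorbed for a large fixed $L$.

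If $\sigma>h^2$, let $\bar w$ solve the continuous problem with data $f,F$. By (4.1), $[\bar w]_q\le CS(w)$. The solution $\varphi$ of the dual problem with a right-hand side of unit $L^{q'}$ norm satisfies $[\varphi-I_h\varphi]_{q'}\le Ch/\varepsilon$. Galerkin orthogonality thus gives
$$\|w-\bar w\|_q\le C(h/\varepsilon)[w-\bar w]_q .$$
Since $q>2$, we also have $\|\bar w-I_h\bar w\|_q+h\|DI_h\bar w\|_q\le Ch\|D\bar w\|_q$. Hence $w_1=w-I_h\bar w$ satisfies
$$S(w_1)\le CS(w),\qquad (\varepsilon/h)\|w_1\|_q\le C\big([w_1]_q+S(w)\big).$$
Apply (4.2) to $w_1$ and absorb again. ∎

### 4.3 A substitute for second derivatives

This subsection is needed only in Section 8.2. For bounded $w$, let $\operatorname{osc}w$ be the piecewise constant function whose value on $K$ is the essential oscillation of $w$ on the union of the elements touching $K$. Put
$$\langle w\rangle=h^{-1}\|\operatorname{osc}w\|_q .$$
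This seminorm obeys the chain rule for Lipschitz functions, and
$$\langle w_1w_2\rangle\le\|w_1\|_\infty\langle w_2\rangle+\|w_2\|_\infty\langle w_1\rangle,\qquad \langle w\rangle\le Ch^{-1}\big\||w|_K\big\|_q,\qquad \langle w\rangle\le C\|Dw\|_q .$$
The last bound is Morrey's inequality on each patch.

Piecewise linear interpolation of local mean values gives a splitting
$$w=w_0+w_1,\qquad \|Dw_0\|_q\le C\langle w\rangle,\qquad |w_1|\le C\operatorname{osc}w .\tag{4.3}$$
Applying Morrey's inequality to $w_0$ on balls of radius $\rho$, we get
$$\|w\|_\infty\le C\rho^{-2/q}\|w\|_q+C\rho^{1-2/q}\langle w\rangle\qquad(h\le\rho\le1).\tag{4.4}$$

**Lemma 4.3.** *Let $Y$ be close to $X(t)$, let $F$ be bounded, and let $w$ be Lipschitz. Suppose that for some $A\ge0$,*
$$\Big|a_1^Y(w,\chi)-\int F\cdot D\chi\Big|\le A\|\chi\|_{q'}\quad(\chi\in V_h),\qquad \big\||w-I_hw|_K+|D(w-I_hw)|_K\big\|_q\le Ah .$$
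*Then*
$$\langle Dw\rangle\le C\big(A+\|w\|_{1,q}+\|F\|_q+\langle F\rangle+(1+\langle DY\rangle)\|Dw\|_\infty\big).$$

*Proof.* Replace $a_1^Y$ by $a_1^{X(t)}$. This changes $A$ by $C\|w\|_q$, and it changes $F$ into some $F'$ with
$$\langle F'\rangle\le\langle F\rangle+C\vartheta_0\langle Dw\rangle+C(1+\langle DY\rangle)\|Dw\|_\infty .$$
Let $A'=A+\|w\|_{1,q}+\|F\|_q+\langle F'\rangle$. Split $F'$ as in (4.3) and integrate its first part by parts. Then
$$a_1^{X(t)}(w,\chi)=\int f\chi+F_1'\cdot D\chi\quad(\chi\in V_h),\qquad \|f\|_q+h^{-1}\|F_1'\|_q\le CA' .$$
The solution $\bar w$ of the continuous problem with right-hand side $f$ satisfies $\|\bar w\|_{2,q}\le CA'$. Lemma 4.2 with $\sigma=1$ gives $\|I_hw-I_h\bar w\|_{1,q}\le ChA'$. Hence $\big\||D(w-\bar w)|_K\big\|_q\le ChA'$, and so $\langle Dw\rangle\le CA'$. For small $\vartheta_0$ the term $\vartheta_0\langle Dw\rangle$ is absorbed. ∎

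## 5 Fixed regularization: proof of Theorem 3.1

We use zero-stability as in [13, Section 5]. Suppose that a sequence in a normed space satisfies, for $p\le n\le n_1\le T/\tau$,
$$\frac1\tau\sum_{j=0}^p\delta_jE^{n-j}=b^n,\qquad \|b^n\|\le C\sum_{j=0}^p\|E^{n-j}\|+A .$$
For $p\le6$ the Taylor coefficients of $1/\sum_j\delta_j\zeta^j$ are bounded [10]. Thus $\|E^n\|\le C\max_{i<p}\|E^i\|+C\tau\sum_{j=p}^n\|b^j\|$. For small $\tau$, Gronwall's inequality yields
$$\|E^n\|+\|b^n\|\le C\big(A+\max_{i<p}\|E^i\|\big)\qquad(p\le n\le n_1).\tag{5.1}$$

(a) *The time-discrete solution.* Define
$$\mathcal V(Y,Z,t)=(1-\alpha\Delta_Y)^{-1}\big(\beta\Delta_YZ+g(Y,t)\nu_Y\big),$$
so that $\partial_tX=\mathcal V(X,X,t)$. Since $W^{k+1,q}$ is an algebra, the operator $\Delta_Y:W^{k+2,q}\to W^{k,q}$ depends Lipschitz continuously on $Y$ in a $W^{k+2,q}$-neighbourhood of $X(t)$. At $Y=X(t)$ the operator $1-\alpha\Delta_Y$ is invertible. By a Neumann series it remains so in a neighbourhood whose size is independent of $t$. For $Y$ in this neighbourhood and all $Z$,
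$$\|\mathcal V(Y,Z,t)-v(t)\|_{k+2,q}\le C\big(\|Y-X(t)\|_{k+2,q}+\|Z-X(t)\|_{k+2,q}\big).$$

Starting from the $X_\tau^i$, define
$$v_\tau^n=\frac1\tau\sum_{j=0}^p\delta_jX_\tau^{n-j}=\mathcal V(\widetilde X_\tau^n,X_\tau^n,t_n).$$
For small $\tau$ this affine equation for $X_\tau^n$ is uniquely solvable. The errors of the difference formula and of the extrapolation, applied to $X$, are $O(\tau^p)$ in $W^{k+2,q}$. Induction on $n$ and (5.1) give
$$\|X_\tau^n-X(t_n)\|_{k+2,q}+\|v_\tau^n-v(t_n)\|_{k+2,q}\le C\tau^p .\tag{5.2}$$

(b) *The spatial error in $W^{1,q}$.* Let $E^n=X_h^n-X_\tau^n$, $b^n=v_h^n-v_\tau^n$ and $Y=\widetilde X_\tau^n$. Assume inductively that $\|E^j\|_{1,\infty}\le\vartheta$ for $j<n$, with $\vartheta$ small. The time-discrete solution satisfies (2.1) for all test functions. Subtraction and Taylor expansion give, for $\psi\in V_h^3$,
$$\mathcal R(\psi):=a_\alpha^Y(b^n,\psi)+\beta\int_Y\nabla_YE^n:\nabla_Y\psi+\mathcal L(\widetilde E^n,\psi)+\mathcal Q(\psi)=0 .$$
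Here $\mathcal L$ is the linearization with respect to the surface. It is the integral of a bilinear expression in $(\widetilde E^n,D\widetilde E^n)$ and $(\psi,D\psi)$, whose coefficients are bounded in $C^1$ by (5.2). With $|w|_1=|w|+|Dw|$, the remainder satisfies
$$|\mathcal Q(\psi)|\le C\int|\widetilde E^n|_1\big(|\widetilde E^n|_1+|E^n|_1+|b^n|_1\big)|\psi|_1 .$$

Lemma 4.2, applied to $v_h^n-I_hv_\tau^n$, gives
$$\|b^n\|_{1,q}\le C\big(h^k+\|E^n\|_{1,q}+\|\widetilde E^n\|_{1,q}\big)+C\vartheta\|b^n\|_{1,q}.$$
By (5.1), $\|E^n\|_{1,q}+\|b^n\|_{1,q}\le Ch^k$. The inverse estimate for $X_h^n-I_hX_\tau^n$ yields $\|E^n\|_{1,\infty}\le Ch^{k-2/q}\le\vartheta$. The same bound holds for the starting values, and this closes the induction.

(c) *The spatial error in $L^q$.* For $\|\phi\|_{q'}=1$ let $\varphi$ solve $a_\alpha^Y(w,\varphi)=\int w\cdot\phi$ for all $w$. Then $\|\varphi\|_{2,q'}\le C$, and
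$$\int b^n\cdot\phi=\mathcal R(\varphi-I_h\varphi)-\beta\int_Y\nabla_YE^n:\nabla_Y\varphi-\mathcal L(\widetilde E^n,\varphi)-\mathcal Q(\varphi).$$
The first term is $O(h^{k+1})$ by (b). After integration by parts, the next two are bounded by $C(\|E^n\|_q+\|\widetilde E^n\|_q)$. Since $W^{2,q'}\subset W^{1,q/(q-2)}$, the last is $O(h^{2k})$, and $2k\ge k+1$.

Now (5.1) in $L^q$ gives $\|E^n\|_q+\|b^n\|_q\le Ch^{k+1}$. Together with (5.2) and (b), this proves the theorem. ∎

## 6 Stability uniformly in the regularization parameter

In Sections 6 to 8 we use the setting of Theorem 3.2, with $\mathcal E$ sufficiently small. Constants are independent of $\alpha$ and $\alpha_*$. Note that $\tau\le\sigma\le\varepsilon^2\le C$ and $h\le\varepsilon$.

### 6.1 Error equations

Let $B(\cdot,t)$ be the extension of the exact velocity from $\Gamma(t)$ that is constant along normals. In the step from $t=t_n$ to $t_{n+1}$ we omit the index $n$ and mark values at level $n+1$ by a plus sign. We write $Y=X_h^n$ and $\nabla=\nabla_Y$, and we denote the gradient in $\mathbb R^3$ by $\operatorname{grad}$. Set
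$$\begin{aligned}e&=Y-I_hX(t),& u&=d(Y,t),& \xi&=(\operatorname{grad}d)(Y,t),\\ z&=v_h^{n+1}-I_hB(Y,t),& m&=u+\sigma\,\xi\cdot z,& P&=I-\xi\xi^T .\end{aligned}$$
Let $r=h^k+h|De|_K$ as in Lemma 4.1. Since $d(X(t),t)=0$,
$$|u|\le C(|e|+h^k),\qquad |Du|\le C(|e|+|De|+h^k).\tag{6.1}$$
Lemma 4.1(ii) and the inverse estimate for $I_hu$ give
$$\|Du\|_s\le Ch^{2/s-2/s_0}\big(\|Du\|_{s_0}+\|r\|_{s_0}\big)\qquad(s\ge s_0).\tag{6.2}$$

The following lemma is proved in Section 7. Here $\vartheta>0$ is a small constant, chosen much smaller than $\vartheta_0$.

**Lemma 6.1.** *If $\|e\|_{1,\infty}\le\vartheta$, then for all $\psi\in V_h^3$,*
$$a_\sigma^Y(z,\psi)+\int_Y\nabla u\cdot\nabla(\xi\cdot\psi)=\int f\cdot\psi+F:D\psi,\qquad F=F_0+F_1 .\tag{6.3}$$
*Here $|f|\le C(|u|+|Du|+r+\mathcal E)$ and $|F_1|\le C\sigma r$. The entries of $F_0$ are quadratic forms in $Du$ whose coefficients are smooth functions of $(x,Y,DY)$.*

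*If also $\tau\|z\|_{1,\infty}\le\vartheta$, then*
$$u^+=u+\tau(\xi\cdot z+R),\qquad e^+=e+\tau(z+S),\tag{6.4}$$
*where $|R|+|DR|\le C(\tau+r+|z|+\tau|Dz|)$ and $\|S\|_{l,s}\le C(\tau+\|e\|_{l,s})$ for $l=0,1$.*

Applying Lemma 4.2 to (6.3) gives a first bound, which needs only $\|e\|_{1,\infty}\le\vartheta$:
$$\varepsilon^2\|z\|_{1,q}\le C\big(\|u\|_{1,q}+\|r\|_q+\mathcal E\big).\tag{6.5}$$

### 6.2 Stability bound

**Proposition 6.2.** *For sufficiently small $\vartheta$, suppose that*
$$\|e^j\|_{1,\infty}\le\vartheta,\quad \tau\|z^j\|_{1,\infty}\le\vartheta\quad(0\le j\le n),\qquad \tau\sum_{j=0}^n\|Du^j\|_\infty^2\le\varepsilon^2 .\tag{6.6}$$
*Then*
$$\max_{j\le n+1}\big(\|e^j\|_2+\|u^j\|_{1,2}+\varepsilon\|e^j\|_{1,q}\big)+\Big(\tau\sum_{j=0}^{n+1}\|Du^j\|_q^2\Big)^{1/2}\le C\mathcal E,\tag{6.7}$$
$$\Big(\tau\sum_{j=0}^n\big([z^j]_2^2+\|m^j\|_{1,q}^2\big)\Big)^{1/2}+\varepsilon\tau\sum_{j=0}^n\|P^jz^j\|_{1,q}\le C\mathcal E .\tag{6.8}$$

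*Proof.* Put $\mu=\|Du\|_\infty/\varepsilon$. By (6.6), $\tau\sum_j\mu_j^2\le1$. By (6.1), $\|Du\|_\infty\le C(\vartheta+h)$. By (6.4), $Y^+$ is close to $X(t_{n+1})$.

(a) *Energy estimate.* Let
$$\mathcal N=\int_Y|\nabla u|^2+\|e\|_2^2+\mathcal E^2,\qquad a=a_\sigma^Y(z,z).$$
By the inverse estimate, $a\simeq[z]_2^2$ and $\|r\|_2\le C(h^k+\|e\|_2)$. Hence $\|u\|_{1,2}+\|r\|_2+\|f\|_2\le C\mathcal N^{1/2}$. Testing (6.3) with $z$ gives
$$\int_Y\nabla u\cdot\nabla(\xi\cdot z)\le-a+C(1+\mu)(\mathcal Na)^{1/2}.$$
Moreover $\|DR\|_2\le C(\mathcal N^{1/2}+a^{1/2})$. Since $|\xi|=1$ and $\tau\le\sigma$, for small $\tau$ we have
$$\tau\int_Y|\nabla(\xi\cdot z+R)|^2\le\tfrac32a+C\tau\mathcal N .\tag{6.9}$$
Expanding the square in (6.4), we obtain
$$\int_Y|\nabla u^+|^2+\tfrac12\tau a\le\int_Y|\nabla u|^2+C\tau(1+\mu)(\mathcal Na)^{1/2}+C\tau\mathcal N .$$

We have $|D(Y^+-Y)|\le C\tau(1+|Dz|)$. Replacing $Y$ by $Y^+$ in the integral on the left therefore changes it by at most
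$$C\tau\int(1+|Dz|)|Du^+|^2\le C\tau\mathcal N+C\tau\mu(\mathcal Na)^{1/2}+C(\tau+\vartheta)\tau a,$$
where we used (6.4), (6.6) and (6.9). Finally,
$$\|e^+\|_2^2\le\|e\|_2^2+C\tau\mathcal N+C\tau(\mathcal Na)^{1/2}+C\tau^2a .$$
Adding these bounds and using Young's inequality gives
$$\mathcal N^++\tfrac14\tau a\le\big(1+C\tau(1+\mu^2)\big)\mathcal N .$$
Since $\mathcal N^0\le C\mathcal E^2$, it follows that
$$\max_{j\le n+1}\mathcal N^j+\tau\sum_{j=0}^nZ_j^2\le C\mathcal E^2,\qquad Z:=[z]_2+\mathcal E .\tag{6.10}$$

For the remaining steps put $U=\|Du\|_q$ and $G=\|e\|_{1,q}$. From $H^1\subset L^q$, (6.10) and (6.5) we have
$$\|u\|_q+\varepsilon\|z\|_q\le CZ,\qquad \|r\|_q\le C(Z+hG),\qquad \sigma\|Dz\|_q\le C(Z+hG+U).\tag{6.11}$$

(b) *The normal component in $W^{1,q}$.* For $\chi\in V_h$ test (6.3) with $\psi=I_h(\chi\xi)$. By Lemma 4.1(i),
$$\sigma\nabla z:\nabla\psi+\nabla u\cdot\nabla(\xi\cdot\psi)=\nabla m\cdot\nabla\chi+O\big((\sigma|Dz|+|Du|)|\chi|_K+\sigma|z||D\chi|\big).$$
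All terms without a derivative of $\chi$, including the mass term $\int_Yz\cdot\psi$, are bounded by $CZ\|\chi\|_2$. Since $W^{1,q'}\subset L^2$ in two dimensions,
$$|a_1^Y(m,\chi)|\le C(Z+\|F\|_q)\,\|\chi\|_{1,q'} .$$
Lemma 4.1 gives $\|m-I_hm\|_{1,q}\le C(\|r\|_q+\sigma\|z\|_q)$. Lemma 4.2 for the form $a_1^Y$ now yields
$$\|m\|_{1,q}\le C\big(Z+hG+\|Du\|_\infty U\big).\tag{6.12}$$

By (6.4),
$$u^+=\Big(1-\frac\tau\sigma\Big)u+\frac\tau\sigma\,(m+\sigma R),$$
and (6.11) gives $\sigma\|DR\|_q\le C(Z+hG+\tau U)$. Since $\|Du\|_\infty+\tau$ is small and $\tau\le\sigma$,
$$U^+\le\Big(1-\frac\tau{2\sigma}\Big)U+C\frac\tau\sigma(Z+hG).\tag{6.13}$$
Squaring and using convexity gives $2\sigma\big((U^+)^2-U^2\big)+\tau U^2\le C\tau(Z+hG)^2$. In addition, $hU\le C\mathcal E$ at every level, by (6.2) and (6.10). Summing, with $U_0\le Ch^k$, we find
$$\varepsilon^2U_{n+1}^2+\tau\sum_{j=0}^{n+1}U_j^2\le C\mathcal E^2+C\tau\sum_{j=0}^nh^2G_j^2 .\tag{6.14}$$

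(c) *The tangential component in $W^{1,q}$.* Let $y=I_h(Pz)$. For $\chi\in V_h^3$ test (6.3) with $\psi=I_h(P\chi)$. Since $\xi\cdot P\chi=0$, Lemma 4.1(i) gives $|D(\xi\cdot\psi)|\le C|\chi|_K$. The second term in (6.3) is thus at most $CU\|\chi\|_{q'}$, with no derivative of $\chi$.

The same lemma and the symmetry of $P$ give
$$|a_\sigma^Y(y,\chi)-a_\sigma^Y(z,\psi)|\le C\int h|z|_K|\chi|_K+\sigma|Dz||\chi|_K+\sigma|z|_K|D\chi| .$$
By (6.11), this is at most $C(Z+hG+U)[\chi]_{q'}$. Furthermore,
$$\|f\|_q+\varepsilon^{-1}\|F\|_q\le C\big(Z+hG+(1+\mu)U\big).$$
Lemma 4.2 bounds $[y]_q$ by the right-hand side. Since $\|Pz-y\|_{1,q}\le C\|z\|_q$, we conclude that
$$\varepsilon\|Pz\|_{1,q}\le C\big(Z+hG+(1+\mu)U\big).\tag{6.15}$$

(d) *The position error in $W^{1,q}$.* Let $\Theta=De-Du\,\xi^T$. Insert $z=Pz+(\xi\cdot z)\xi$ into (6.4). The terms containing $D(\xi\cdot z)$ cancel, and we obtain
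$$\Theta^+-\Theta=\tau\big(D(Pz)+DS-DR\,\xi^T+O(|z|)\big)-Du^+(\xi^+-\xi)^T .$$
The last term is bounded by $C\tau(|Du^+|+|z|)$. From (6.11), (6.13), (6.15) and $h\le\varepsilon$,
$$\varepsilon\|\Theta^+\|_q\le\varepsilon\|\Theta\|_q+C\tau\big(\varepsilon G+Z+(1+\mu)U\big).$$
We also have $\|\Theta^0\|_q\le Ch^k$ and, by Poincaré's inequality, $G\le C(\|\Theta\|_q+U+\mathcal E)$. Sum over the steps and use the Cauchy–Schwarz inequality with $\tau\sum_j\mu_j^2\le1$. With (6.10) and (6.14) this gives
$$\varepsilon^2G_{n+1}^2\le C\mathcal E^2+C\tau\sum_{j=0}^n\varepsilon^2G_j^2 .$$
The same inequality holds at all earlier levels, so Gronwall's inequality yields $\varepsilon G_j\le C\mathcal E$. The other assertions follow from (6.10), (6.12), (6.14) and (6.15). ∎

## 7 Consistency error

*Proof of Lemma 6.1.* Write $\nu=\nu_Y$. Since $X_h^{n+1}=Y+\tau v_h^{n+1}$, the method reads
$$a_\sigma^Y(v_h^{n+1},\psi)+\int_Y\nabla\cdot\psi=\int_Yg(Y,t_{n+1})\,\nu\cdot\psi .\tag{7.1}$$
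The chain rule gives $\nabla u=\xi-(\nu\cdot\xi)\nu$. Hence
$$1-\nu\cdot\xi=\frac{|\nabla u|^2}{1+\nu\cdot\xi},\qquad \nu-\xi=(1-\nu\cdot\xi)\nu-\nabla u .\tag{7.2}$$

For Lipschitz $w$ we have $\int_Y(\nu_i\nabla_jw-\nu_j\nabla_iw)=0$. Indeed, this is a component of Stokes' identity $\int\mathrm dw\wedge\mathrm dY=0$, which extends to Lipschitz $w$ and $Y$ by approximation. Taking $w=\xi_i\psi_j$ and summing over $i,j$, we obtain for every Lipschitz $\psi$
$$\int_Y\nabla\cdot\psi=\int_Y(1-\nu\cdot\xi)\,\nabla\cdot\psi+\nabla u\cdot(\nabla\psi)\nu+(\nu\cdot\psi)\,\nabla\cdot\xi-\psi\cdot(\nabla\xi)\nu .$$

In what follows, $H$, $g$ and $\Delta_\Gamma v$ are evaluated at time $t$ and at the point of $\Gamma(t)$ closest to $Y$. We write $\approx$ for equality up to terms $\int f\cdot\psi+F_0:D\psi$, with $|f|\le C(|u|+|Du|)$ and $F_0$ as in the lemma. We have $(\nabla\xi)\xi=0$ and $\nabla\cdot\xi=H+O(|u|+|Du|)$. With (7.2), the above identity becomes
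$$\int_Y\nabla\cdot\psi\approx\int_Y\nabla u\cdot\nabla(\xi\cdot\psi)+H\,\xi\cdot\psi .\tag{7.3}$$

The field $b=(\operatorname{grad}B_j)(Y,t)$ is orthogonal to $\xi$. It satisfies $\nabla\cdot b=\Delta_\Gamma v_j+O(|u|+|Du|)$ and $b\cdot\nabla\psi_j=\nabla B_j(Y,t)\cdot\nabla\psi_j$. Applying (7.3) to $\psi_jb$ and summing over $j$ gives
$$\int_Y\nabla B(Y,t):\nabla\psi\approx-\int_Y\Delta_\Gamma v\cdot\psi .\tag{7.4}$$

The exact velocity law states that $B(Y,t)-\alpha_*\Delta_\Gamma v+H\xi=g\xi$. Moreover,
$$|\sigma-\alpha_*|\le\mathcal E,\qquad g(Y,t_{n+1})\nu=g\xi+O(|u|+|Du|+\tau).$$
Inserting (7.3) and (7.4) into (7.1) proves (6.3) with $z$ replaced by $v_h^{n+1}-B(Y,t)$ and with $F_1=0$. By Lemma 4.1(ii), passing to $z$ adds $O(hr)$ to $f$ and produces $F_1=O(\sigma r)$.

Next, $\partial_td+B\cdot\operatorname{grad}d=0$ in the tubular neighbourhood. With $w=v_h^{n+1}$, Taylor's formula gives the first equation in (6.4), where
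$$R=\xi\cdot(I_h-1)B(Y,t)+\tau\Psi,\qquad \Psi=\int_0^1(1-s)\big((\partial_t+w\cdot\operatorname{grad})^2d\big)(Y+s\tau w,t+s\tau)\,\mathrm ds .$$
Here $w$ is held fixed in the differential operator. We have $|w|\le C+|z|$, $|Dw|\le C+|Dz|$ and $\tau\|z\|_{1,\infty}\le\vartheta$. Therefore
$$|\Psi|+|D\Psi|\le C(1+|z|)(1+|z|+|Dz|),$$
and the bound for $R$ follows.

Finally, the second equation in (6.4) holds with
$$S=I_h(\bar Be)+I_h\Big(v(t)-\frac{X(t+\tau)-X(t)}\tau\Big),$$
where $\bar B$ is the mean of the Jacobian matrix of $B$ along the segment from $I_hX(t)$ to $Y$. This matrix is bounded in $W^{1,\infty}$, so Lemma 4.1(i) gives the bound for $S$. ∎

## 8 Proof of Theorem 3.2

It remains to verify (6.6). Choose $q\ge80/\eta$, and put $\rho=\mathcal E^{20}$ and $\kappa=\mathcal E^{\eta/2}$. By (3.1),
$$\rho^{-2/q}\,\mathcal E/\varepsilon\le\kappa .$$

We use induction on $n$. Suppose that (6.6) holds with $n-1$ in place of $n$. By Proposition 6.2, or by $e^0=0$ if $n=0$, we have for $j\le n$
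$$\|e^j\|_{1,q}+\|u^j\|_{1,q}\le C\mathcal E/\varepsilon,\qquad \|r^j\|_q\le C\mathcal E,\qquad \tau\sum_{j=0}^n\|Du^j\|_q^2\le C\mathcal E^2 .\tag{8.1}$$
Once $\|e^j\|_{1,\infty}\le\vartheta$ is known, (6.5) adds
$$\varepsilon^2\|z^j\|_{1,q}\le C\mathcal E/\varepsilon .\tag{8.2}$$

### 8.1 The case $h\ge\rho$

The inverse estimates, including (6.2), turn (8.1) and (8.2) into
$$\|e^j\|_{1,\infty}\le C\kappa,\qquad \tau\|z^j\|_{1,\infty}\le C\kappa,\qquad \tau\sum_{j=0}^n\|Du^j\|_\infty^2\le C\kappa^2\varepsilon^2 .\tag{8.3}$$
For small $\mathcal E$ this implies (6.6).

### 8.2 The case $h<\rho$

Now $\sigma\simeq\varepsilon^2\ge\mathcal E^2$. We replace the inverse estimate by (4.4), which requires a polynomial bound for
$$Q=\varepsilon^{-4}+\langle DY\rangle .$$
We add $Q^j\le\mathcal E^{-5}$ for $j\le n$ to the induction hypothesis. This holds initially, since $\langle DI_hX(0)\rangle\le C$. Note that $\rho^{1-2/q}Q\le\mathcal E^5$. We again omit the time index.

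(a) *Maximum norm bounds.* Since $\langle De\rangle+\langle Du\rangle\le CQ$, inequality (4.4) gives
$$\|Dw\|_\infty\le C\rho^{-2/q}\|Dw\|_q+C\mathcal E^5\tag{8.4}$$
for $w=e$ and $w=u$. This proves the first and third bounds in (8.3). In particular (8.2) holds, so $\|z\|_{1,q}\le C\varepsilon^{-2}$ and $\sigma\|z\|_\infty\le C$.

Let $\varphi$ be $\xi$ or a column of $P$, and let $w=\sigma\varphi\cdot z+(\varphi\cdot\xi)u$. Thus $w$ is $m$ or a component of $\sigma Pz$, and $\varphi\cdot\xi$ is constant. Testing (6.3) with $I_h(\chi\varphi)$ and using Lemma 4.1(i), we get
$$\Big|a_1^Y(w,\chi)-\int F'\cdot D\chi\Big|\le C\varepsilon^{-2}\|\chi\|_{q'},\qquad F'=F\varphi+\sigma J_Y\Lambda_Y^T(\nabla\varphi)z .$$

To estimate $w-I_hw$ on $K$, write $z=z_K+(z-z_K)$ with a nodal value $z_K$. The two parts of Lemma 4.1 and $r\le Ch$ give
$$|w-I_hw|+|D(w-I_hw)|\le Ch(1+|z|_K+|Dz|_K).$$

Put $Q_1=\langle Du\rangle$. The structure of $F_0$ and the bound for $F_1$ give
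$$\langle F'\rangle\le C\big(1+\|Du\|_\infty Q_1+(\|Du\|_\infty^2+\sigma\|z\|_\infty)Q\big).$$
Since $\varepsilon^{-2}\le C\sigma Q$, Lemma 4.3 yields
$$\langle Dw\rangle\le C\|Du\|_\infty Q_1+C\big(\sigma+\sigma\|z\|_\infty+\|Du\|_\infty^2+\|Dw\|_\infty\big)Q .\tag{8.5}$$
In particular $\langle Dw\rangle\le C(1+\|Dw\|_\infty)Q$. Inserting this into (4.4) and absorbing proves (8.4) also for $w=m$ and $w=\sigma Pz$. Since $\sigma z=\sigma Pz+(m-u)\xi$, we obtain
$$\sigma\|z\|_{1,\infty}\le C\kappa,\qquad \sigma\langle Dz\rangle\le CQ .\tag{8.6}$$
Thus (8.3) and (6.6) hold, and Proposition 6.2 applies.

Define
$$\lambda=1+\|z\|_\infty+\|D(Pz)\|_\infty+\sigma^{-1}\big(\|Du\|_\infty^2+\|Dm\|_\infty^2\big).$$
By (4.4), $\|z\|_\infty\le C\rho^{-2/q}[z]_2/\varepsilon+C\mathcal E^5$. With (8.4), (6.7) and (6.8), it follows that
$$\tau\sum_{j=0}^n\lambda_j\le C .\tag{8.7}$$

(b) *Propagation of the bound for $Q$.* Let $Q_2$ be the sum of $\langle DY\varphi\rangle$ over the columns $\varphi$ of $P$. Since $Du=DY\xi$, we have
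$$\mathcal M:=\varepsilon^{-8}+Q_1^2+Q_2^2\simeq Q^2 .$$
Lemma 4.1(ii) gives $\langle DI_hB(Y,t)\rangle\le CQ$. With (8.6) this implies $Q^+\le CQ$.

For $\varphi$ as in (a),
$$DY^+\varphi^+=DY\varphi+\tau D(\varphi\cdot z)+\tau\mathcal T,\qquad \mathcal T=\big(DI_hB(Y,t)\big)\varphi-(D\varphi)z+DY^+\,\frac{\varphi^+-\varphi}\tau .$$
The difference quotient is bounded by $C(1+|z|)$, and its gradient by $C(1+|z|+|Dz|)$. Hence $\langle\mathcal T\rangle\le C\lambda Q$. Using (8.5), we find
$$Q_1^+\le\Big(1-\frac\tau\sigma\Big)Q_1+\frac\tau\sigma\langle Dm\rangle+C\tau\lambda Q,\qquad \langle Dm\rangle^2\le C\sigma\lambda Q^2,$$
$$Q_2^+\le Q_2+C\frac\tau\sigma\|Du\|_\infty Q_1+C\tau\lambda Q .$$
We square these inequalities, using $\tau\lambda\le C$. Convexity in the first and Young's inequality in the second give
$$(Q_1^+)^2\le\Big(1-\frac\tau\sigma\Big)Q_1^2+C\tau\lambda Q^2,\qquad (Q_2^+)^2\le Q_2^2+\frac\tau\sigma Q_1^2+C\tau\lambda Q^2 .$$
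Therefore $\mathcal M^+\le(1+C\tau\lambda)\mathcal M$. By (8.7), $Q^{n+1}\le C\varepsilon^{-4}\le\mathcal E^{-5}$ for small $\mathcal E$. This closes the induction.

### 8.3 Conclusion

In both cases, (6.7), (6.8) and (8.3) hold on the whole time interval. Interpolation estimates give (3.3) and the bounds for the position and the distance in (3.2). By (7.2),
$$|\nu_Y-\nu_{X(t)}|\le C(|Du|+|Y-X(t)|),$$
which gives the bound for the normal. Finally,
$$\|v_h^{n+1}-v(t_{n+1})\|_2\le\|z^n\|_2+C(\|e^n\|_2+\mathcal E),$$
which gives the bound for the velocity. ∎

## 9 An example: the threshold $\alpha+\tau\simeq h^2$

Let $\Gamma^0=S^1\times(\mathbb R/\mathbb Z)$. This is a closed surface in the flat space $\mathbb R^2\times(\mathbb R/\mathbb Z)$, though not in $\mathbb R^3$. Let $g=0$, $\alpha_*=0$, $\beta=k=p=1$ and $0<T<\frac12$. The exact solution is the cylinder of radius $\sqrt{1-2t}$.

Inscribe in $S^1$ an equiangular polygon with an even number $M$ of edges, whose lengths alternate between $\ell+s$ and $\ell-s$, with $\theta:=s/\ell=\frac12$. Triangulate the prism over this polygon with mesh width $h\simeq1/M$, invariantly under the axial shift by one layer. These meshes are shape-regular and quasi-uniform.

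**Proposition 9.1.** *If $h\to0$ with $\alpha+\tau\le C_1h^2$, then $\max_{t_n\le T}\|X_h^n-X(t_n)\|_{1,2}$ does not tend to zero.*

*Proof.* By uniqueness and shift invariance, the method reduces to the corresponding method for the polygon. By reflection symmetry the edges keep their directions, so each iterate is described by two numbers $\ell,s$.

Suppose that the error tends to zero. Convergence of the edge vectors then gives, uniformly in $n$,
$$\ell^n/\ell^0-\sqrt{1-2t_n}\to0,\qquad \theta^n\to\tfrac12 .$$

Let $\varkappa=\tan(\pi/M)$, and denote forward difference quotients by dots. The edges of length $\ell\pm s$ have distance $\ell/(2\varkappa)\mp\varkappa s/2$ from the axis. Testing (7.1) with the velocity shows that $\dot\ell\le0$. Testing with the displacement that increases $s$ by one at fixed $\ell$ gives
$$\sum_\pm\left\{(\ell\pm s)\Big[\mp\frac\varkappa2\Big(\frac{\dot\ell}{2\varkappa}\mp\frac{\varkappa\dot s}2\Big)\pm\frac{\dot\ell\pm\dot s}{12}\Big]\pm\sigma\,\frac{\dot\ell\pm\dot s}{\ell\pm s}\right\}=0 .$$
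Since $\ell\dot s-s\dot\ell=\ell\ell^+\dot\theta$, this is equivalent to
$$\Big(1+3\varkappa^2+\frac{12\sigma}{\ell^2-s^2}\Big)(\theta^+-\theta)=(1-3\varkappa^2)\,\theta\,\frac{\ell^+-\ell}{\ell^+}.$$
The bracket on the left is bounded because $\sigma\le C_1h^2$. Hence $\theta^+-\theta\le-c(\ell-\ell^+)/\ell^0$. Summation gives
$$\theta^n\le\tfrac12-c\,(1-\ell^n/\ell^0),$$
which contradicts $\theta^n\to\frac12$ for $t_n$ near $T$. ∎
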